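\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{assumption}[proposition]{Assumption}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\ow}{{\rm Op}^w}
\newcommand{\bH}{{\bf H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
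\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\aver}[1]{\langle #1\rangle}

\title{Macroscopic approximation of tight-binding models near position-dependent degeneracies and optimal times of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study tight-binding wave packets near a band degeneracy whose momentum $\cK(X)$ and energy $E(X)$ vary by order one on the macroscopic scale $X=\delta x$. Bal, Cazeaux, Massatt and Quinn justified a first-order continuum model when $\cK$ is a gradient and $E$ is constant, with an error bound exponential in $\delta t$. We remove both restrictions and treat models of every order $p$. The error is $O(\delta^{p+1}t)$ for all times in their setting. It is $O(\delta^{(p+1)/2}t)$ for arbitrary $\cK$, and also for variable $E$ at planar Dirac points below the threshold of Landau level collapse. It is $O(t(\sqrt\delta+\delta t)^{p+1})$ in general. We prove that each of these bounds is optimal, the last one above the threshold.
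\end{abstract}

\noindent{\bf Keywords:} Tight-binding, Dirac equation, strained graphene, pseudo-magnetic field, adiabatic invariant

\section{Introduction}

Near a point $(K,E)$ where several bands of a crystal meet, slowly modulated waves obey a system of partial differential equations. The Dirac equation of graphene is the best known example. Error estimates for such reductions were proved in \cite{FW} for honeycomb Schr\"odinger operators and in \cite{WKML,QKLW} for twisted bilayer graphene. Weak strain, which adds a bounded magnetic potential to the Dirac equation, is treated in \cite{GRW,ZMZ}.

Bal, Cazeaux, Massatt and Quinn \cite{BCMQ} developed a general theory for tight-binding (TB) Hamiltonians whose coefficients depend on $X=\delta x$. For a fixed point $(K,E)$, their model of order $p$ has error $\delta^{p+\mu}t$ times a polynomial in $\delta t$, where $\mu=1$ for symbols that are smooth in $\delta$ \cite[Theorems 2.7 and 2.14]{BCMQ}. Their sequel \cite{BCMQ2} removes the polynomial in $L^2$ and allows for other bands, still with fixed $K$ and $E$.

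A deformation of order one moves the degenerate point. Dirac operators at the local degenerate point of a deformed lattice are derived in \cite{FLMM}. The only dynamical estimate that we know in this setting is \cite[Theorem 2.12]{BCMQ}. It bounds the error of the first-order model by $C_\epsilon\delta^{\mu-\epsilon}(e^{\gamma_0\delta t}-1)$, which is useful for $t\lesssim\delta^{-1}|\log\delta|$. It requires that $E$ be constant and that $\cK(X)$ be a gradient. Other fields $\cK$ are left open in \cite[Remark 2.10]{BCMQ}.

Our objective is to extend that theorem to arbitrary $\cK(X)$ and $E(X)$ and to every order $p$, with optimal bounds. The result is governed by the magnetic field $B=\operatorname{curl}\cK$ and the electric field $\nabla E$. For an isotropic planar Dirac cone with velocity $v_F$, it reads as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}\hline
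Geometry & Error at order $p$ & Range of validity\\ \hline
$E$ constant, $B=0$ & $\delta^{p+1}t$ & $t\ll\delta^{-(p+1)}$\\
$E$ constant, $B$ arbitrary & $\delta^{(p+1)/2}t$ & $t\ll\delta^{-(p+1)/2}$\\
$|\nabla E|<v_F|B|$ on the level curves of $E$ that meet the packet & $\delta^{(p+1)/2}t$ & $t\ll\delta^{-(p+1)/2}$\\
$|\nabla E|>v_F|B|$ at the packet & $t(\sqrt\delta+\delta t)^{p+1}$ & $t\ll\delta^{-\frac{p+1}{p+2}}$\\ \hline
\end{tabular}
\end{center}
In particular, the convergence statement of \cite[Theorem 2.12]{BCMQ} fails in general without the gradient condition. The first-order model can then have an error of order one at the macroscopic time $t\sim\delta^{-1}$, while the second-order model converges. In the last line, no model of finite order reaches the macroscopic time in general.

The main task is to show that the momentum of the packet stays near $\cK$ for times $\delta^{-N}$. For constant $E$, conservation of energy suffices. For variable $E$, we construct a differential operator that commutes with the Hamiltonian to any prescribed order and measures the Landau level. Several ingredients come from earlier work. The model is written in the magnetic Weyl calculus \cite{MP}, and frequency cutoffs of higher-order terms appear in \cite{BCMQ2}. The scale $\sqrt\delta$ is familiar from spectral results on Landau--Dirac levels \cite{CHP,Meng}. The threshold $|\nabla E|=v_F|B|$, and the boost that removes a constant subcritical field, are in \cite{LSB}. The two sides of the threshold correspond to the elliptic and hyperbolic crossings of \cite{BD,CdV}, where microlocal normal forms are obtained; see also \cite{FG}. Our invariant is a matrix version of the magnetic moment \cite{Kruskal,RV}, and it has to be built along entire level curves of $E$.

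We do not determine the optimal error at the threshold itself, nor for variable $E$ at a general degeneracy when neither Assumption \ref{as:conf} nor the hypothesis of Theorem \ref{thm:sharp}(ii) holds. There we have only the last upper bound in the table. We also assume symbol bounds that are uniform in $\delta$, as in \cite[Theorem 2.12]{BCMQ}, which excludes the twisted bilayer model of that paper.

Section \ref{sec:main} contains the assumptions and the main results, and section \ref{sec:appli} applies them to graphene. The operator calculus and the longer proofs are in the appendices.

\section{Position-dependent degeneracies and main results}\label{sec:main}

\paragraph{Tight-binding Hamiltonians.}
We write $D_z=-i\partial_z$, denote by $\|\cdot\|$ the norm of $L^2(\Rm^d;\Cm^n)$, and use the Weyl quantization
\[
\ow a\,f(x)=\int_{\Rm^{2d}}e^{i(x-y)\cdot\xi}a\big(\tfrac{x+y}2,\xi\big)f(y)\frac{dy\,d\xi}{(2\pi)^d}.
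\]
All objects other than $E$ may depend on $\delta\in(0,\delta_0]$, with $\delta_0$ small. Membership in $C_b^\infty$ or in a symbol class is always uniform in $\delta$ and in any other parameter. A function of $X$ acts on $L^2$ through $X=\delta x$.

We recall the class $\mathcal T$ of \cite[Definition 2.8]{BCMQ}. The entries of a symbol in $\mathcal T$ are finite sums of terms $e^{i\Phi(X,\eta)}\sigma(X,\eta)$, where $\sigma\in C_b^\infty$, $|\partial_X^\alpha\partial_\eta^\beta\Phi|\le C_{\alpha,\beta}\aver\eta^{1-|\beta|}$ and $\Im\Phi\ge-C$.

\begin{assumption}\label{as:a}
Let $\cK:\Rm^d\to\Rm^d$ be smooth with $\nabla\cK\in C_b^\infty$, and let $E\in C_b^\infty(\Rm^d;\Rm)$. The $n\times n$ Hermitian symbol $b(X,\eta):=a(X,\cK(X)+\eta)$ belongs to $\mathcal T$ and satisfies
\begin{equation}\label{eq:deg}
b(X,0)=E(X)I_n+\delta V(X),\qquad V\in C_b^\infty.
\end{equation}
The Hamiltonian $H_\delta$ is a self-adjoint extension of $\ow[a(\delta x,\xi)]$ from $C_c^\infty$.
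\end{assumption}
For bounded $\cK$, the condition $b\in\mathcal T$ is equivalent to $a\in\mathcal T$. We define the kinetic momenta, the magnetic field and the velocity matrices by
\[
\Pi_j=D_{x_j}-\cK_j(\delta x),\qquad B_{jk}=\partial_j\cK_k-\partial_k\cK_j,\qquad\gamma_j(X)=\partial_{\eta_j}b(X,0).
\]

\paragraph{Wave packets.}
Since $[\Pi_j,\Pi_k]=i\delta B_{jk}$, we have
\begin{equation}\label{eq:unc}
2\|\Pi_jf\|\,\|\Pi_kf\|\ge\delta|\aver{f,B_{jk}f}|.
\end{equation}
Thus, where $B\ne0$, no state has momentum closer to $\cK$ than $c\sqrt\delta$. This motivates the following definition.

\begin{definition}
A scale $\eps\in[\delta,1]$ is admissible if $\delta\eps^{-2}B\in C_b^\infty$. We then set $P=\Pi/\eps$ and $\|f\|_k^2=\sum_{|\alpha|\le k}\|P^\alpha f\|^2$. The corresponding space is $\cH^k$, and $\cH^\infty=\bigcap_k\cH^k$. A packet at scale $\eps$ is a family $\phi=\phi_\delta$ with $\sup_\delta\|\phi\|_k<\infty$ for every $k$.
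\end{definition}
From now on $\eps$ is admissible. Every $\eps\in[\sqrt\delta,1]$ qualifies. If $\cK=\nabla A$, so does $\eps=\delta$, and the functions $e^{iA(\delta x)/\delta}\delta^{d/2}\phi_0(\delta x)$ of \cite{BCMQ}, with $\phi_0$ in the Schwartz class, are packets at that scale. Packets for general $\cK$ are given in \eqref{eq:gauge}.

Let $\cA^r$ be the set of operators $\sum_{|\alpha|\le r}c_\alpha(\delta x)P^\alpha$ with matrices $c_\alpha\in C_b^\infty$, and let $\cA=\bigcup_r\cA^r$. The relations
\begin{equation}\label{eq:comm}
[P_j,c]=-i\delta\eps^{-1}\partial_jc,\qquad[P_j,P_k]=i\delta\eps^{-2}B_{jk}
\end{equation}
show that $\cA$ is an algebra closed under formal adjoints. Elements of $\cA^r$ are uniformly bounded from $\cH^{k+r}$ to $\cH^k$.

\paragraph{Macroscopic model of order $p$.}
Let $\chi_0\in C_c^\infty(\Rm^d;\Rm)$ equal $1$ on the unit ball, and set
\begin{equation}\label{eq:kernel}
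\omega(X,z)=\int_{-1/2}^{1/2}z\cdot\big(\cK(X+s\delta z)-\cK(X)\big)ds,\qquad
\mathsf k(X,z)=e^{i\omega(X,z)}\int e^{-iz\cdot\eta}\chi_0(\eta)b(X,\eta)\frac{d\eta}{(2\pi)^d}.
\end{equation}
The magnetic symbol $b^\sharp(X,\eta)=\int\mathsf k(X,z)e^{iz\cdot\eta}dz$ is Hermitian because $\omega$ is odd in $z$. The Taylor coefficients of $e^{i\omega}$ in $\delta$ are polynomials in $z$. Hence, near $\eta=0$, we have the asymptotic expansion
\begin{equation}\label{eq:sharp}
b^\sharp\sim e^{i\omega(X,D_\eta)}b=b-\frac{\delta^2}{24}\sum_{j,k,l}\partial_k\partial_l\cK_j\;\partial_{\eta_j}\partial_{\eta_k}\partial_{\eta_l}b+O(\delta^4).
\end{equation}
With $\cS_jY=\frac12(\Pi_jY+Y\Pi_j)$, the model of order $p\ge1$ is the symmetric differential operator
\begin{equation}\label{eq:Hp}
\bH_p=\sum_{j=0}^p\frac1{j!}\sum_{i_1,\dots,i_j=1}^d\cS_{i_1}\cdots\cS_{i_j}\big[\partial_{\eta_{i_1}}\cdots\partial_{\eta_{i_j}}b^\sharp(\delta x,0)\big].
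\end{equation}
It does not depend on $\eps$. We identify models whose coefficients differ by $O(\delta^\infty)$, so that $\chi_0$ plays no role. When $\eps=\delta$, the correction in \eqref{eq:sharp} is as large as the quadratic terms. The plain Taylor polynomial of $b$ would therefore not suffice for $p\ge2$.

We also write $\bH_p$ for any self-adjoint extension of \eqref{eq:Hp}. If there is none, we use the elliptic operator $\bH_p+(\sum_j\Pi_j^2)^p$. The added term lies in $\eps^{p+1}\cA$ and affects none of the estimates. We compare
\[
\varphi_\delta(t)=e^{-itH_\delta}\phi\qquad\text{and}\qquad\psi_\delta(t)=e^{-it\bH_p}\phi.
\]

\paragraph{Confined wave packets and approximation error.}
To leading order, $i[H_\delta,u\cdot\Pi]$ is $\delta$ times the matrix-valued Lorentz force
\begin{equation}\label{eq:F}
F(X,u)=-u\cdot\nabla E(X)+\sum_{j,k}u_jB_{jk}(X)\gamma_k(X),\qquad u\in\Rm^d.
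\end{equation}

\begin{assumption}\label{as:conf}
The datum $\phi$ is a packet at scale $\eps$, and one of the following holds for some $c>0$.
\begin{itemize}
\item[(a)] $E$ is constant and $|\det(\gamma(X)\cdot\eta)|\ge c|\eta|^n$ for all $X,\eta$.
\item[(b)] $d=2$, $\eps=\sqrt\delta$, and $\gamma_j=\gamma_j^\circ\otimes I_{n/2}$ with $2\times2$ matrices $\gamma_j^\circ$, so that $F=F^\circ\otimes I_{n/2}$. For an open interval $I$ and a nonempty union $\Omega$ of connected components of $E^{-1}(I)$,
\begin{equation}\label{eq:sub}
\det F^\circ(X,u)\le-c|u|^2,\qquad X\in\Omega,\quad u\in\Rm^2.
\end{equation}
The packet is supported where $\delta x\in\Omega\cap E^{-1}(I')$, for a compact set $I'\subset I$. The sets $I,I',\Omega$ do not depend on $\delta$.
\end{itemize}
\end{assumption}
In case (a), $B$ may vanish or change sign. Neither case involves the higher derivatives of $b$ or its other degenerate points.

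\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:a} and \ref{as:conf}, for every $p\ge1$ there is $C>0$ such that
\[
\|\psi_\delta(t)-\varphi_\delta(t)\|\le C\eps^{p+1}t,\qquad t\ge0,\quad0<\delta\le\delta_0.
\]
\end{theorem}

We will not prove any regularity of $\psi_\delta$ or $\varphi_\delta$. Instead, we compare both with a regular approximate solution, constructed in Appendix \ref{app:conf}.

\begin{proposition}\label{prop:reg}
Suppose Assumption \ref{as:conf} holds, and let $G\in\cA$ be symmetric with
\begin{equation}\label{eq:G}
G-E-\eps\gamma\cdot P\in\delta\cA^0+\eps^2\cA.
\end{equation}
For all $N,k\ge1$ there is $w\in C^1(\Rm;\cH^\infty)$ such that
\begin{equation}\label{eq:reg}
w(0)=\phi,\qquad\|w(t)\|_k\le C,\qquad\|(D_t+G)w(t)\|_k\le C\eps^N
\end{equation}
for $0\le t\le\eps^{-N}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:exp} gives $\|(H_\delta-\bH_p)f\|\le C\eps^{p+1}\|f\|_k$ for some $k$. By \eqref{eq:deg} and \eqref{eq:sharp}, $G=\bH_p$ satisfies \eqref{eq:G}. Take $w$ from Proposition \ref{prop:reg} with $N=p+1$. For $t\le\eps^{-p-1}$, both $(D_t+\bH_p)w$ and $(D_t+H_\delta)w$ are $O(\eps^{p+1})$ in $L^2$. Duhamel's formula and unitarity give $\|\psi_\delta-w\|+\|\varphi_\delta-w\|\le C\eps^{p+1}t$. For larger $t$, the bound $\|\psi_\delta-\varphi_\delta\|\le2\|\phi\|$ suffices.
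\end{proof}

The same comparison gives estimates in the Sobolev spaces $H^m$ and on the lattice.

\begin{corollary}\label{cor:Hm}
In Theorem \ref{thm:main}, suppose also that $\cK$ is bounded and that $\bH_p$ is uniformly elliptic as a differential operator in $x$.
\begin{itemize}
\item[(i)] If $\|e^{-itH_\delta}\|_{H^m\to H^m}\le Ce^{\gamma_0\delta t}$ for $t\ge0$, then for every $N$ and all $t\ge0$,
\[
\|\psi_\delta(t)-\varphi_\delta(t)\|_{H^m}\le C_N\big(\eps^{p+1}t+\eps^Nte^{\gamma_0\delta t}\big).
\]
\item[(ii)] Let $\mathsf r$ be the restriction to the sites of a crystal. If $\mathsf rH_\delta=H_\delta^{\rm lat}\mathsf r$ on $\cH^\infty$, with $H_\delta^{\rm lat}$ self-adjoint on $\ell^2$, then $\|\mathsf r\psi_\delta(t)-e^{-itH_\delta^{\rm lat}}\mathsf r\phi\|_{\ell^2}\le C\eps^{p+1}t$ for all $t\ge0$.
\end{itemize}
\end{corollary}
\begin{proof}
Since $D_x=\eps P+\cK$, we have $\|f\|_{H^m}\le C\|f\|_m$. By ellipticity and interpolation, $e^{-it\bH_p}$ is bounded on $H^m$ uniformly in $t$ and $\delta$. Take $w$ from Proposition \ref{prop:reg} with $N\ge p+1$, $G=\bH_N$ and $k$ large. Its residuals in $H^m$ are $O(\eps^{p+1})$ for $\bH_p$ and $O(\eps^N)$ for $H_\delta$. Duhamel's formula in $H^m$ gives (i) for $t\le\eps^{-N}$. For (ii), we use that $\mathsf r:H^m\to\ell^2$ is bounded for $m>d/2$, and apply Duhamel's formula in $\ell^2$ to $\mathsf rw$. For $t>\eps^{-N}$, both claims follow from the bounds on the propagators.
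\end{proof}

\begin{remark}\label{rem:compare}
\rm The hypotheses of \cite[Theorem 2.12]{BCMQ} fall under case (a), with $B=0$ and $\eps=\delta$. They include
\[
b(X,\delta\zeta)=E+\delta b_0(X,\zeta)+\delta^{1+\mu}b_1(X,\zeta),\qquad|\zeta|\le C_0\delta^{-\eta_0},
\]
where $0<\mu\le1$, $\eta_0>0$, $b_0$ is an elliptic symbol of order one, and each derivative of $b_1$ is polynomially bounded in $\zeta$. Setting $\zeta=0$ gives \eqref{eq:deg}. By Taylor's formula, each derivative of $b_0-V-\gamma\cdot\zeta$ is $O(\delta^\mu\aver\zeta^l)$ in this region, for some $l$. The same holds outside it, where $\delta^\mu\aver\zeta^{\mu/\eta_0}\ge c$. Taking $|\zeta|$ large and fixed gives (a).

By the Calder\'on--Vaillancourt theorem, the model $E+\delta\,\ow b_0$ of \cite{BCMQ}, conjugated by $e^{iA(\delta x)/\delta}$, then differs from $\bH_1$ by $O(\delta^{1+\mu})$ on packets. Our proofs thus apply to that model too, with $\delta^{1+\mu}t$ in place of $\eps^{p+1}t$. The commutator condition \cite[Assumption 2.11]{BCMQ} is not needed in $L^2$. In $H^m$, it yields the hypothesis of Corollary \ref{cor:Hm}(i) through the energy estimate of \cite[Lemma C.2]{BCMQ}.
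\end{remark}

\paragraph{Arbitrary degenerate energies.}
Without confinement, the momentum may leave $\cK$ at rate $\delta$. The next bound, proved in Appendix \ref{app:gen}, needs no ellipticity.

\begin{theorem}\label{thm:gen}
Suppose Assumption \ref{as:a} holds and $\phi$ is a packet at scale $\sqrt\delta$. Then for every $p\ge1$,
\[
\|\psi_\delta(t)-\varphi_\delta(t)\|\le Ct(\sqrt\delta+\delta t)^{p+1},\qquad t\ge0,\quad0<\delta\le\delta_0.
\]
\end{theorem}

\paragraph{Optimality.}
In the next two results, Assumption \ref{as:a} holds and $\eps\to0$ as $\delta\to0$. Both are proved in Appendix \ref{app:sharp}. The first shows that no other differential operator of order $p$ improves the factor $\eps^{p+1}$.

\begin{proposition}\label{prop:best}
Suppose $|(u\cdot\nabla_\eta)^{p+1}b(X_0,0)|\ge c_0>0$ for some fixed $X_0,u$. Let $G_\delta$ be self-adjoint extensions of differential operators of order at most $p$, whose smooth coefficients depend arbitrarily on $\delta$. Then there are $c>0$ and a packet $\phi$ at scale $\eps$, supported near $X_0$, such that for small $\delta$,
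\[
\sup_{t>0}\,t^{-1}\|e^{-itG_\delta}\phi-e^{-itH_\delta}\phi\|\ge c\,\eps^{p+1}.
\]
\end{proposition}

For special Hamiltonians, the error may average out at later times. The second result shows that this is exceptional.

\begin{theorem}\label{thm:sharp}
Fix $p\ge1$ and a crystal structure. In each case below, there are a packet $\phi$ with $\|\phi\|=1$ and a finite-range hopping operator $W$ on the crystal with the following properties. The Hamiltonians $H_\delta+sW$, $|s|\le1$, satisfy Assumption \ref{as:a} and have the same model $\bH_p$. With $\varphi^s(t)=e^{-it(H_\delta+sW)}\phi$, for any $s\ne s'$ there is $c>0$ such that the stated bound holds for small $\delta$.
\begin{itemize}
\item[(i)] Suppose the Hamiltonian is as in case (a) or (b). Then $\phi$ satisfies Assumption \ref{as:conf}, and
\[
\|\varphi^s(t)-\varphi^{s'}(t)\|\ge c\,\eps^{p+1}t,\qquad0\le t\le c\,\eps^{-p-1}.
\]
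If $p=1$ and $\eps=\sqrt\delta$, a single $W$ works for every normalized $\phi$ that satisfies Assumption \ref{as:conf} and $|\aver{\phi,B_{jk}\phi}|\ge c_0>0$ for some $j,k$.
\item[(ii)] Suppose $F(X_0,u)\ge c_0I_n$ for some fixed $X_0,u$ and $c_0>0$. Then $\phi$ is at scale $\sqrt\delta$, and
\[
\|\varphi^s(t)-\varphi^{s'}(t)\|\ge c\,t(\delta t)^{p+1},\qquad c^{-1}\delta^{-1/2}\le t\le c\,\delta^{-\frac{p+1}{p+2}}.
\]
\end{itemize}
\end{theorem}
Let $t_*=\eps^{-p-1}$ in (i) and $t_*=\delta^{-(p+1)/(p+2)}$ in (ii). By the triangle inequality, $\sup_{t\le t_*}\|\psi_\delta-\varphi^s\|$ tends to zero for at most one $s$. The same is true of any approximation built from $\bH_p$ and $\phi$ alone.

For $d=n=2$, the quadratic form $u\mapsto\det F(X,u)$ distinguishes the regimes. It is negative definite in \eqref{eq:sub}. If it takes a positive value, one of the matrices $F(X,\pm u)$ is positive definite, as in (ii). Only the degenerate semidefinite case remains. For odd $d$ and any $n$, the matrix $B$ has a kernel, and $F(X,u)=-u\cdot\nabla E$ for $u$ in it. Thus, for $\cK$ independent of $\delta$, (ii) applies wherever $E'\ne0$ in one dimension, and wherever $\nabla E\cdot\operatorname{curl}\cK\ne0$ in three.

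\paragraph{Other bands.}
The degeneracy need not involve all bands. They can be decoupled by block diagonalization, as in \cite{PST,BCMQ2}; the proof is in Appendix \ref{app:bands}.

\begin{proposition}\label{prop:bands}
Replace \eqref{eq:deg} by $b(X,0)=\diag(EI_n,E_\perp)+\delta V$, where $E_\perp$ is a Hermitian matrix and $E_\perp,(E_\perp-E)^{-1},V\in C_b^\infty$. Suppose Assumption \ref{as:conf} holds for the upper left $n\times n$ blocks $\gamma_j$ of $\partial_{\eta_j}b(X,0)$. Then there are an $n\times n$ symmetric operator $G_p\in\cA^p$ and a uniformly bounded operator $\mathcal U$, with $\mathcal U\phi=(\phi,0)+O(\eps)$, such that
\[
\|e^{-itH_\delta}\mathcal U\phi-\mathcal Ue^{-itG_p}\phi\|\le C\eps^{p+1}t,\qquad t\ge0.
\]
Here $G_p$ is made self-adjoint in the same way as $\bH_p$.
\end{proposition}

\section{Applications}\label{sec:appli}

\subsection{Haldane model with arbitrary local twist and dilation}
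Consider the Haldane model of \cite[Section 3.2]{BCMQ}, with hopping amplitude $t_1(X)$ and lattice vector $v_1(X)$, both in $C_b^\infty$ and bounded away from zero. Its degenerate point is
\[
\cK(X)=\frac{4\pi}{3|v_1(X)|^2}R_{-2\pi/3}v_1(X),\qquad E=0,
\]
where $R_\theta$ is the rotation by $\theta$. In \cite{BCMQ}, $v_1$ is constrained so that $\cK$ is a gradient. This excludes most pure twists $v_1=R_{\theta(X)}v_1^0$, for which $B_{12}=\cK\cdot\nabla\theta$.

Up to $O(\delta|\eta|)$, the eigenvalues of $\gamma\cdot\eta$ are $\pm v_F|\eta|$, with $v_F=\frac{\sqrt3}2|t_1||v_1|$. Self-adjointness follows from \cite[Lemma 3.3]{BCMQ}, which does not use the gradient condition. Theorem \ref{thm:main} therefore gives the error $C\delta^{(p+1)/2}t$ for every $v_1$, and $C\delta^{p+1}t$ when $\cK$ is a gradient. For a unit vector $u$ along a bond,
\[
|(u\cdot\nabla_\eta)^{p+1}b(X,0)|=|t_1|\,(|v_1|/\sqrt3)^{p+1}\big(1-(-\tfrac12)^{p+1}\big)+O(\delta),
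\]
so Proposition \ref{prop:best} applies at every order.

Now add a potential $E(X)I_2$. Then
\[
\det F(X,u)=(u\cdot\nabla E)^2-v_F^2B_{12}^2|u|^2+O(\delta|u|^2),
\]
which gives the last two lines of the table. For instance, \eqref{eq:sub} holds on a suitable $\Omega$ around any strict local extremum of $E$ at which $B_{12}\ne0$.

\subsection{Strained bonds, magnetic fields and multilayers}
On a fixed honeycomb lattice with spacing $v$, give the horizontal bonds an amplitude $\tau\in C_b^\infty$ with values in a compact subset of $(0,2)$. Give the other bonds amplitude $1$. The off-diagonal entry of the symbol is
\[
\tau(X)e^{iv\xi_1/\sqrt3}+2e^{-iv\xi_1/(2\sqrt3)}\cos(v\xi_2/2).
\]
It vanishes at $\cK=(0,-\frac2v\arccos(-\tau/2))$, with $\xi$-gradient $v(i\frac{\sqrt3}2\tau,\sqrt{1-\tau^2/4})$. Hence case (a) holds for every $\tau$, whereas $\cK$ is a gradient only if $\partial_1\tau\equiv0$.

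Unbounded $\cK$ covers the Peierls substitution for an external field with flux of order $\delta$ per cell, including a constant field; one adds its vector potential to $\cK$. Finally, the multilayer models of \cite[Section 3.3]{BCMQ} consist of identical layers coupled at order $\delta$. They have the tensor structure required in case (b).

\begin{thebibliography}{99}\small
\bibitem{BCMQ} G. Bal, P. Cazeaux, D. Massatt, and S. Quinn, {\em Macroscopic approximation of tight-binding models near spectral degeneracies and validity for wave packet propagation}, arXiv:2602.08073.
\bibitem{BCMQ2} G. Bal, P. Cazeaux, D. Massatt, and S. Quinn, {\em Effective Hamiltonians and asymptotic band coupling}, arXiv:2611.28328.
\bibitem{BD} P. J. Braam and J. J. Duistermaat, {\em Normal forms of real symmetric systems with multiplicity}, Indag. Math., 4 (1993).
\bibitem{CdV} Y. Colin de Verdi\`ere, {\em The level crossing problem in semi-classical analysis I. The symmetric case}, Ann. Inst. Fourier, 53 (2003).
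\bibitem{CHP} H. D. Cornean, B. Helffer, and R. Purice, {\em Spectral analysis near a Dirac type crossing in a weak non-constant magnetic field}, arXiv:2005.08699.
\bibitem{FW} C. L. Fefferman and M. I. Weinstein, {\em Wave packets in honeycomb structures and two-dimensional Dirac equations}, Comm. Math. Phys., 326 (2014).
\bibitem{FG} C. Fermanian Kammerer and P. G\'erard, {\em A Landau--Zener formula for non-degenerated involutive codimension 3 crossings}, Ann. Henri Poincar\'e, 4 (2003).
\bibitem{FLMM} F. Fillion-Gourdeau, E. Lorin, S. MacLean, and M. A. Mohamed, {\em Microlocal derivation of low-energy effective models for tight-binding operators on locally deformed lattices}, arXiv:2612.41552.
\bibitem{GRW} J. Guglielmon, M. C. Rechtsman, and M. I. Weinstein, {\em Landau levels in strained two-dimensional photonic crystals}, Phys. Rev. A, 103 (2021).
\bibitem{Kruskal} M. Kruskal, {\em Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys., 3 (1962).
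\bibitem{LSB} V. Lukose, R. Shankar, and G. Baskaran, {\em Novel electric field effects on Landau levels in graphene}, Phys. Rev. Lett., 98 (2007).
\bibitem{MP} M. M\u{a}ntoiu and R. Purice, {\em The magnetic Weyl calculus}, J. Math. Phys., 45 (2004).
\bibitem{Meng} L. Meng, {\em Approximate eigenfunctions for some aperiodic crystals}, arXiv:2607.08320.
\bibitem{PST} G. Panati, H. Spohn, and S. Teufel, {\em Space-adiabatic perturbation theory}, Adv. Theor. Math. Phys., 7 (2003).
\bibitem{QKLW} S. Quinn, T. Kong, M. Luskin, and A. B. Watson, {\em Higher-order continuum models for twisted bilayer graphene}, arXiv:2502.08120.
\bibitem{RV} N. Raymond and S. V\~u Ng\d{o}c, {\em Geometry and spectrum in 2D magnetic wells}, Ann. Inst. Fourier, 65 (2015).
\bibitem{WKML} A. B. Watson, T. Kong, A. H. MacDonald, and M. Luskin, {\em Bistritzer--MacDonald dynamics in twisted bilayer graphene}, J. Math. Phys., 64 (2023).
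\bibitem{ZMZ} C. Zhang, B. Miao, and Y. Zhu, {\em Pseudo-magnetic fields and effective dynamics in strained honeycomb structures}, arXiv:2511.15152.
\end{thebibliography}

\appendix

\section{Operator calculus at scale $\eps$}

\subsection{Local gauge and elliptic estimates}
For $x_0\in\Rm^d$, define the unitary map
\begin{equation}\label{eq:gauge}
T_{x_0}f(x)=\eps^{d/2}\exp\Big(i\int_0^1(x-x_0)\cdot\cK\big(\delta x_0+s\delta(x-x_0)\big)ds\Big)f\big(\eps(x-x_0)\big).
\end{equation}
Differentiating the phase gives
\begin{equation}\label{eq:local}
T_{x_0}^{-1}P_jT_{x_0}=D_{y_j}+\delta\eps^{-2}\sum_ky_k\int_0^1sB_{jk}(\delta x_0+s\delta y/\eps)\,ds.
\end{equation}
Thus $T_{x_0}f$ is a packet at scale $\eps$ for every Schwartz function $f$. We call an element of $\cA^r$ elliptic if its principal symbol $\sum_{|\alpha|=r}c_\alpha(X)\eta^\alpha$ has a uniformly bounded inverse for $|\eta|=1$.

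\begin{lemma}\label{lem:ell}
If $J_0\in\cA^r$ is symmetric and elliptic, with $r\ge1$, then it is self-adjoint on $\cH^r$. The domain of $J_0^k$ is $\cH^{rk}$, and the norms $\|f\|_{rk}$ and $\|J_0^kf\|+\|f\|$ are uniformly equivalent. If $J_0$ is elliptic only within a fixed distance of a set $S$, the equivalence holds for $f$ supported where $\delta x\in S$.
\end{lemma}
\begin{proof}
By \eqref{eq:local}, the coefficients of $T_{x_0}^{-1}J_0^kT_{x_0}$ are bounded in $C^\infty$ on the unit ball, uniformly in $x_0$ and $\delta$. On that ball, the norms defined by $P$ and by $D_y$ are equivalent. We apply the interior elliptic estimate and sum over a cover of bounded overlap by balls of fixed radius in $y$. This gives the equivalences and shows that $f,J_0^kf\in L^2$ implies $f\in\cH^{rk}$. The statements about domains follow because $C_c^\infty$ is dense in every $\cH^k$, by truncation and mollification.
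\end{proof}

We call an operator $Y$ \emph{negligible} if for all $M,k$ there is $k'$ with $\|Yf\|_k\le C\eps^M\|f\|_{k'}$. By Lemma \ref{lem:ell}, the spectral projection $\one(|J_0|>\eps^{-\beta})$ is negligible for every $\beta>0$.

\subsection{Expansion of the Hamiltonian}
\begin{lemma}\label{lem:exp}
For all $p,k$ there is $k'$ such that $\|(H_\delta-\bH_p)f\|_k\le C\eps^{p+1}\|f\|_{k'}$ for $f\in\cH^\infty$. Condition \eqref{eq:deg} is not needed here.
\end{lemma}
\begin{proof}
It suffices to treat $f\in C_c^\infty$; density then also shows that $\cH^\infty$ lies in the domain of $H_\delta$. Set $X'=\delta(x+z/2)$ and $g_f(x,z)=e^{-iz\cdot\cK(X')}f(x+z)$. The substitution $y=x+z$, $\xi=\cK(X')+\eta$ gives
\[
H_\delta f(x)=\int_{\Rm^{2d}}e^{-iz\cdot\eta}b(X',\eta)g_f(x,z)\frac{dz\,d\eta}{(2\pi)^d}.
\]
We write $H_\delta=H_{\rm in}+H_{\rm out}$ according to $b=\chi_0b+(1-\chi_0)b$.

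\emph{The outer part is negligible.} Fix one of the phases $\Phi$ of $b$, and set $\Psi=-z\cdot\eta+\Phi(X',\eta)$. Let $\cI^r$ be the set of oscillatory integral operators
\[
f\mapsto\int e^{i\Psi}\sigma(\delta x,\delta z,\eta)g_f(x,z)\,dz\,d\eta,
\]
where $\sigma$ is supported in $|\eta|\ge1$ and is $O(\aver\eta^r)$ with all its derivatives. The entries of $H_{\rm out}$ are finite sums of such operators with $r=0$.

Integration by parts in $\eta$ replaces $z_j\sigma$ by $D_{\eta_j}\sigma+\sigma\partial_{\eta_j}\Phi$. Factors of $z$ therefore preserve $\cI^r$. In particular, if $r<-d$, the $\eta$-integral is $O(\aver z^{-d-1})$ and the operator is uniformly bounded on $L^2$.

Since $\nabla\cK\in C_b^\infty$, there are $\rho_j,\rho_j'\in C_b^\infty(\Rm^{2d};\Rm^d)$ such that
\[
D_{z_j}g_f=\eps g_{P_jf}+\delta z\cdot\rho_j(\delta x,\delta z)g_f,\qquad
\Pi_jg_f=\eps g_{P_jf}+\delta z\cdot\rho_j'(\delta x,\delta z)g_f,
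\]
where $\Pi_j$ acts in $x$. As $\delta\le\eps$, the second identity gives $P_j\cI^r\subset\cI^rP_j+\cI^{r+1}$. For small $\delta$, the vector $\Xi=\nabla_z\Psi=-\eta+\frac\delta2\nabla_X\Phi$ satisfies $|\Xi|\ge|\eta|/2$ on $|\eta|\ge1$. We integrate by parts using $e^{i\Psi}=|\Xi|^{-2}\bar\Xi\cdot D_ze^{i\Psi}$. The first identity then gives
\[
\cI^r\subset\eps\Big(\cI^{r-1}+\sum_j\cI^{r-1}P_j\Big).
\]
Iterating the two inclusions shows that $H_{\rm out}$ is negligible.

\emph{The inner part.} We have
\[
e^{iz\cdot\Pi}f(x)=\exp\Big(-i\int_0^1z\cdot\cK(\delta x+s\delta z)ds\Big)f(x+z),
\]
so that $g_f=e^{i\omega(X',z)}e^{iz\cdot\Pi}f$. By \eqref{eq:kernel},
\[
H_{\rm in}=\int e^{iz\cdot\Pi/2}\,\mathsf k(\delta x,z)\,e^{iz\cdot\Pi/2}dz,
\]
where $\mathsf k$ and its $X$-derivatives decay rapidly in $z$. Taylor's formula reads
\begin{equation}\label{eq:taylor}
e^{iz\cdot\Pi/2}\mathsf k\,e^{iz\cdot\Pi/2}=\sum_{j=0}^p\frac{(iz\cdot\cS)^j\mathsf k}{j!}+\int_0^1\frac{(1-s)^p}{p!}e^{isz\cdot\Pi/2}\big[(iz\cdot\cS)^{p+1}\mathsf k\big]e^{isz\cdot\Pi/2}ds.
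\end{equation}
The sum integrates in $z$ to $\bH_p$. The bracket lies in $\eps^{p+1}\cA^{p+1}$, with bounds that decay rapidly in $z$. Finally,
\[
e^{-iz\cdot\Pi}P_je^{iz\cdot\Pi}=P_j-\delta\eps^{-1}\int_0^1\big(B(\delta x-s\delta z)z\big)_j\,ds,
\]
so $e^{iz\cdot\Pi}$ has norm $O(\aver z^k)$ on $\cH^k$. The remainder thus contributes at most $C\eps^{p+1}\|f\|_{k+p+1}$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Proposition \ref{prop:reg}}\label{app:conf}
We first show that an almost conserved operator with an elliptic leading term produces regular approximate solutions. Its corrections may have any order.

\begin{lemma}\label{lem:abs}
Let $G,J_0,J_1\in\cA$ be symmetric, with $J_0\in\cA^r$ elliptic and $r\ge1$. Suppose that $J=J_0+\eps J_1$ satisfies $[G,J]\in\eps^{2N+1}\cA$. Then for every packet $\phi$ and every $k$, there is $w\in C^1(\Rm;\cH^\infty)$ satisfying \eqref{eq:reg} for $0\le t\le\eps^{-N}$.
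\end{lemma}
\begin{proof}
Choose $r'\ge1$ with $J_1\in\cA^{rr'}$, and let $Q_0=\one(|J_0|\le\eps^{-1/r'})$. By Lemma \ref{lem:ell}, $\eps Q_0J_1Q_0$ is uniformly bounded on every $\cH^{rj}$. Hence $\tilde J=J_0+\eps Q_0J_1Q_0$ is self-adjoint. By induction on $j$, the domain of $\tilde J^j$ is $\cH^{rj}$ and the norm $|f|_j=\|f\|+\|\tilde J^jf\|$ is uniformly equivalent to $\|f\|_{rj}$. Since $\tilde J-J$ is negligible, there is $l\ge1$ such that
\[
\|[G,\tilde J]f\|\le C\eps^{2N+1}|f|_l,\qquad|Gf|_j\le C_j|f|_{j+l}\quad\text{for all }j.
\]
Set $R=\eps^{-1/(k+2l)}$, $Q=\one(|\tilde J|\le R)$ and $v(t)=e^{-itQGQ}Q\phi$. On $\Ran Q$ we have $\|\tilde J\|\le R$ and $[QGQ,\tilde J]=Q[G,\tilde J]Q$. Therefore $\|[QGQ,\tilde J^j]\|\le C_j\eps^{2N+1}R^{l+j}$ there. Duhamel's formula gives
\[
|v(t)|_j\le C_j\big(1+\eps^{N+1}R^{l+j}\big),\qquad0\le t\le\eps^{-N},
\]
for every $j$. In particular $|v(t)|_k\le C$. The residual is $(D_t+G)v=(1-Q)Gv$, and
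\[
|(1-Q)Gv|_k\le C_jR^{-j}|v|_{j+k+l}\le C_j\big(R^{-j}+\eps^{N+1}R^{k+2l}\big).
\]
For large $j$ this is $O(\eps^N)$. As $1-Q$ is negligible, $w=v+(1-Q)\phi$ satisfies \eqref{eq:reg}.
\end{proof}

The next lemma provides the conserved operator in case (b). We write $\cA(\Omega)$ for the operators with coefficients in $C_b^\infty(\Omega)$.

\begin{lemma}\label{lem:inv}
Suppose case (b) holds, let $G$ be as in Proposition \ref{prop:reg}, and let $M\ge2$. There is a symmetric $L\in\cA^1(\Omega)$, elliptic on $\Omega$ and determined by $\gamma,E,\cK$, with the following property. There are an odd integer $\nu$, a symmetric $J\in L^\nu+\eps\cA(\Omega)$, and operators $R_j\in\cA(\Omega)$ with $R_0=1$, such that for every $\chi\in C_c^\infty(I)$,
\[
G,\qquad J,\qquad\Theta_\chi:=\sum_{j<M}\eps^j\chi^{(j)}(E)R_j
\]
commute pairwise modulo $\eps^M\cA(\Omega)$.
\end{lemma}
\begin{proof}
We work in space-time, where the equations to be solved have polynomial solutions. Let $P_0=(D_t+E)/\eps$. Since $\delta=\eps^2$,
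\[
[P_0,c]=0,\qquad[P_j,c]=-i\eps\partial_jc,\qquad[P_j,P_0]=-i\partial_jE,\qquad[P_1,P_2]=iB_{12}.
\]
Let $\cB$ be the algebra generated by $\cA(\Omega)$ and $P_0$, modulo $\eps^M$. The ordered monomials in $P_1,P_2,P_0$ form a basis over the coefficients. We write $\equiv$ for equality modulo $\eps\cB$ and omit the factor $I_{n/2}$. Set
\[
\cL=\eps^{-1}(D_t+G)\equiv P_0+\gamma^\circ\cdot P.
\]
As $\cL$ is monic of degree one in $P_0$, every element of $\cB$ is uniquely of the form $Y\cL+Y'$ with $Y'$ free of $P_0$. We call $Y'$ its remainder. If $Y'$ is free of $P_0$, so is $[\cL,Y']=\eps^{-1}[G,Y']$.

\emph{Step 1: the leading term.} The traceless part of $F^\circ$ is $O(|B_{12}||u|)$, so \eqref{eq:sub} forces $|B_{12}|\ge c$ on $\Omega$. Define the drift $\mathsf v=B^{-1}\nabla E$ and set $\ell_j=\gamma_j^\circ-\mathsf v_j$. Then $F^\circ=\ell\cdot B^\top u$, and hence $\det(\ell\cdot\eta)\le-c|\eta|^2$. The element $Z_0=P_0+\mathsf v\cdot P$ satisfies
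\[
[P_j,Z_0]\equiv-i\partial_jE+i(B\mathsf v)_j=0,\qquad[P_0,Z_0]=i\mathsf v\cdot B\mathsf v=0.
\]
So $Z_0$ is central modulo $\eps$, as are scalar functions, and $\cL\equiv Z_0+\ell\cdot P$.

Write $\ell_j=\tau_j+g_j$ with $\tau_j$ real and $g_j$ traceless, and let $\mathsf g_{jk}=\frac12\operatorname{tr}(g_jg_k)$. The determinant bound reads $\eta\cdot\mathsf g\eta-(\tau\cdot\eta)^2\ge c|\eta|^2$. Taking $\eta=\mathsf g^{-1}\tau$ gives $\tau\cdot\mathsf g^{-1}\tau\le1-c$. Therefore
\[
U=1-(\mathsf g^{-1}\tau)\cdot g
\]
is uniformly positive. The matrices $\rho_j=U^{1/2}\ell_jU^{1/2}$ are traceless, and $\det(\rho\cdot\eta)\le-c|\eta|^2$. The real span of $1,g_1,g_2$ is unitarily conjugate to the space of real symmetric matrices, so it contains the $\rho_j$. Thus $\rho_1,\rho_2$ form a basis of the span of $g_1,g_2$, and $U=1+h\cdot\rho$ with $h\in C_b^\infty(\Omega;\Rm^2)$. It follows that
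\[
U^{1/2}\cL U^{1/2}\equiv Z_0+\rho\cdot(P+hZ_0).
\]
Gram--Schmidt gives $\rho_j=\sum_kT_{jk}e_k$, where $e_1,e_2$ are anticommuting Hermitian involutions. We choose the sign of $e_2$ so that $-2B_{12}\det T=\kappa^2$ with $\kappa\ge c$. Take $O\in SU(2)$ with $O^*e_kO=\sigma_k$, the Pauli matrices, and set $\sigma_\pm=\frac12(\sigma_1\pm i\sigma_2)$ and
\[
\Gamma=\kappa^{-1/2}U^{1/2}O,\qquad Z=\kappa^{-1}Z_0,\qquad A_\pm=\kappa^{-1}\sum_j(T_{j1}\pm iT_{j2})(P_j+h_jZ_0).
\]
Then
\begin{equation}\label{eq:M}
\cM:=\Gamma^*\cL\Gamma\equiv Z+\sD,\qquad\sD:=\sigma_+A_-+\sigma_-A_+,\qquad[A_-,A_+]\equiv1.
\end{equation}
The matrix $O$ is locally smooth with bounded derivatives, and is unique up to sign. The sign cancels in every expression below, so $\Omega$ need not be simply connected. We let $L$ be the symmetric part of $\kappa^{-1}\ell\cdot P$. It is elliptic, and $L\equiv\kappa^{-1}\cL-Z$.

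\emph{Step 2: exact commutation relations.} Modulo $\eps$, a scalar element of $\cB$ is uniquely a sum of terms $cZ^lA_+^jA_-^k$. On these polynomials, $\ad A_-$ acts as $\partial/\partial A_+$ and $\ad A_+$ acts as $-\partial/\partial A_-$.

If $[A_-,A_+]=1+\eps^jY$ with $j\ge1$, we solve $[A_-,Y']\equiv Y$ and replace $A_+$ by $A_+-\eps^jY'$. After finitely many steps, $[A_-,A_+]=1$ in $\cB$.

Next let $Y$ be scalar with $[A_\pm,Y]=\eps^jY_\pm$ and $1\le j<M$. The Jacobi identity gives $[A_-,Y_+]\equiv[A_+,Y_-]$. By the Poincar\'e lemma for polynomials, there is a scalar $Y'$ with $[A_\pm,Y']\equiv Y_\pm$. We replace $Y$ by $Y-\eps^jY'$ and iterate. In this way $Z$ and every scalar function can be changed by $O(\eps)$ so as to commute with $A_\pm$.

We make this change in $Z$, and define $\sD$ with the new $A_+$. Then \eqref{eq:M} still holds, and
\[
[Z,\sD]=0,\qquad\sN:=\sD^2=A_+A_-+\sigma_+\sigma_-.
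\]
By induction on the power of $\eps$, every element of $\cB$ is a finite sum of terms $YeA_+^jA_-^k$, where $Y$ is scalar and commutes with $A_\pm$, and $e$ is a constant matrix unit. Each such term is an eigenvector of $\ad\sN$ with an integer eigenvalue. Let $\cB_0$ be the kernel of $\ad\sN$. Projecting on it shows that $\cB_0\cap\eps\cB=\eps\cB_0$.

\emph{Step 3: averaging.} Suppose a conjugate of $\cM$ lies in $Z+\sD+\eps\cB_0+\eps^jY$, with $j\ge1$. Write $Y=\sum_lY_l$ with $[\sN,Y_l]=lY_l$, and set
\[
S=\sum_{l\ne0}l^{-1}(\sD Y_l+Y_l\sD).
\]
Then $[\sD,S]=\sum_{l\ne0}l^{-1}[\sN,Y_l]=Y-Y_0$ and $[Z,S]\equiv0$. Conjugation by $1+\eps^jS$ therefore replaces $\eps^jY$ by $\eps^jY_0$, modulo $\eps^{j+1}$. By induction, $\cM$ is conjugate under $1+\eps\cB$ to some $\cM'\in Z+\sD+\eps\cB_0$.

The element $\sN$ is central in $\cB_0$, so we may form the ring of fractions $\cB_0[\sN^{-1}]$. For $Y$ in this ring, put $Y^\pm=\frac12(Y\pm\sN^{-1}\sD Y\sD)$. Then $Y^+$ commutes with $\sD$, and $S=\frac12\sN^{-1}\sD Y^-$ solves $[\sD,S]=Y^-$. The same induction conjugates $\cM'$ to an element commuting with $\sD$. Hence $\cM'$ commutes in this ring with some $\sD+\eps\sN^{-r}Y$, where $Y\in\cB_0$. By the definition of the ring of fractions, $\sN^{r'}(\sD^{2r+1}+\eps Y)$ commutes with $\cM'$ in $\cB_0$ for some $r'$. Undoing the first conjugation gives $\cN\in\cB$ and an odd $\nu$ with
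\[
[\cM,\cN]=0,\qquad\cN\equiv\sD^\nu.
\]

\emph{Step 4: elimination of $D_t$.} Let $J$ be the remainder of $\Gamma\cN\Gamma^{-1}$. Since
\[
\cL\,\Gamma\cN\Gamma^{-1}=(\Gamma^*)^{-1}\cN\Gamma^*\cL\in\cB\cL,
\]
we have $[\cL,J]\in\cB\cL$. This commutator is free of $P_0$, so it vanishes.

From $\sD\equiv\cM-Z$ and $L\equiv\kappa^{-1}\cL-Z$, both $\Gamma\cN\Gamma^{-1}$ and $L^\nu$ lie in $(-Z)^\nu+\cB\cL+\eps\cB$. Taking remainders gives $J\equiv L^\nu$. We now regard $J$ as an element of $\cA(\Omega)$ and replace it by its symmetric part. Both properties persist because $G$ and $L$ are symmetric.

\emph{Step 5: energy cutoffs.} Consider
\[
\vartheta=\sum_{j<M}\frac1{j!}\chi^{(j)}(E)(-\eps P_0)^j,
\]
the Taylor polynomial of $\chi(-D_t)$. It commutes with functions and with $P_0$. Since $[P_k,E]=[P_k,\eps P_0]=-i\eps\partial_kE$, the sum $[P_k,\vartheta]$ telescopes to zero in $\cB$. So $\vartheta$ is central. Its remainder is $\Theta_\chi$, where $R_j$ is the remainder of $(-P_0)^j/j!$. Write $\vartheta=Y\cL+\Theta_\chi$. For $Y'\in\{\cL,J\}$ we obtain $0=[Y',Y]\cL+[Y',\Theta_\chi]$. Uniqueness of the remainder gives $[Y',\Theta_\chi]=0$.
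\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
In case (a), $J=(G-E)/\eps$ commutes with $G$. By \eqref{eq:G}, $J\in L+\eps\cA$, where $L\in\cA^1$ is symmetric with the elliptic principal symbol $\gamma\cdot\eta$. Lemma \ref{lem:abs} applies.

In case (b), apply Lemma \ref{lem:inv} with $M=2N+1$. Choose real $\chi_1,\chi_2,\chi_3\in C_c^\infty(I)$ with $\chi_1=1$ near $I'$ and $\chi_{j+1}=1$ near the support of $\chi_j$. Since $\Omega$ is a union of components of $E^{-1}(I)$, the operators $\Theta_j=\Theta_{\chi_j}$ and $\theta=\chi_3(E)$ extend by zero from $\Omega$ to elements of $\cA$. Set
\[
G'=\Theta_2^*G\Theta_2,\qquad\hat J=\theta J^2\theta+(1-\theta)(P_1^2+P_2^2)^\nu(1-\theta).
\]
Modulo $\eps\cA$, the operator $\hat J$ is a symmetric elliptic element of $\cA^{2\nu}$. It equals $J^2$ near the support of the coefficients of $G'$, so $[G',\hat J]\in\eps^M\cA$. Lemma \ref{lem:abs} gives a solution $w'$ of \eqref{eq:reg} for $G'$, with $k$ as large as we wish.

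Let $w=\Theta_1w'$. We have $\Theta_1=1$ near the support of $\phi$, so $w(0)=\phi$. We also have $\Theta_2=1$ near the support of the coefficients of $\Theta_1$, so $\Theta_1G=\Theta_1G'$. Hence
\[
(D_t+G)w=\Theta_1(D_t+G')w'+[G,\Theta_1]w',
\]
and \eqref{eq:reg} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}\label{app:gen}
\begin{lemma}\label{lem:short}
Let $G$ be a symmetric polynomial in $\Pi$ with coefficients in $C_b^\infty$. Let $\sqrt\delta\le\eps\le1$, and let $\phi$ be a packet at scale $\eps$. Then there is $w\in C^1(\Rm;\cH^\infty)$ that satisfies \eqref{eq:reg} for all $N,k$ and $0\le t\le\eps/\delta$, with constants uniform in $\eps$.
\end{lemma}
\begin{proof}
Let $J_0=1+\sum_jP_j^2$, $Q=\one(J_0\le\eps^{-2})$ and $v(t)=e^{-itQGQ}Q\phi$. Each $[G,P_j]$ is $\delta/\eps$ times a polynomial in $\Pi=\eps P$ with coefficients in $C_b^\infty$. Hence $[G,J_0^k]\in(\delta/\eps)\sum_j\eps^j\cA^{2k-1+j}$, with a finite sum. On $\Ran Q$, Lemma \ref{lem:ell} gives
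\[
\eps^j\|v\|_{2k-1+j}\le\eps^j\|v\|_{2k+2\lfloor j/2\rfloor}\le C\|J_0^kv\|.
\]
Gronwall's inequality yields $\|J_0^kv(t)\|\le e^{C_k\delta t/\eps}\|J_0^k\phi\|$ for every $k$. Since $(D_t+G)v=(1-Q)Gv$ and $1-Q$ is negligible, we may take $w=v+(1-Q)\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
For $t\ge1/\delta$, unitarity suffices. For a given $t<1/\delta$, set $\eps=\max\{\sqrt\delta,\delta t\}$. Then $\phi$ is a packet at scale $\eps$, uniformly in $t$, and $t\le\eps/\delta$. We repeat the proof of Theorem \ref{thm:main} on $[0,t]$, with Lemma \ref{lem:short} in place of Proposition \ref{prop:reg}. This gives the bound $C\eps^{p+1}t$.
\end{proof}

\subsection{Proofs of Proposition \ref{prop:best} and Theorem \ref{thm:sharp}}\label{app:sharp}
Throughout, $x_0=X_0/\delta$, and $f_0\in C_c^\infty$ is a normalized scalar function supported in a small ball about $0$.

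\begin{proof}[Proof of Proposition \ref{prop:best}]
Let $y=\eps u\cdot(x-x_0)$ and $q=(u\cdot\nabla_\eta)^{p+1}b^\sharp(\delta x,0)$. Since $[y,\Pi_j]=i\eps u_j$,
\[
(\ad y)^{p+1}(\bH_{p+1}-G_\delta)=(i\eps)^{p+1}q.
\]
Choose unit vectors $e,e'$ such that $f=T_{x_0}(f_0e)$ and $g=T_{x_0}(f_0e')$ satisfy $|\aver{g,qf}|\ge c_0/2$. All $y^jf$ and $y^jg$ are packets. By Lemma \ref{lem:exp},
\[
\Big|\sum_{j=0}^{p+1}(-1)^j\binom{p+1}j\aver{y^{p+1-j}g,(H_\delta-G_\delta)y^jf}\Big|\ge\frac{c_0}2\eps^{p+1}-C\eps^{p+2}.
\]
So for each small $\delta$, one of the functions $\phi=y^jf$ satisfies $\|(H_\delta-G_\delta)\phi\|\ge c\,\eps^{p+1}$. This norm is the limit as $t\to0$ of the quotient in the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{The perturbation.} Let $q(X,\eta)$ be a Hermitian homogeneous polynomial of degree $p+1$ in $\eta$ with coefficients in $C_b^\infty$, to be chosen below. Let $v_j$ be a basis of the Bravais lattice, let $v_j^*\cdot v_k=\delta_{jk}$, and let $r_1,\dots,r_n$ be the positions of the orbitals. With $U(\eta)=\diag(e^{ir_j\cdot\eta})$, write
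\[
U(\eta)^*\,q\Big(X,\sum_j\sin(v_j\cdot\eta)v_j^*\Big)U(\eta)=\sum_zk_z(X)e^{iz\cdot\eta}.
\]
The sum is finite and equals $q(X,\eta)+O(|\eta|^{p+2})$. Then
\[
W=\sum_ze^{iz\cdot\Pi/2}k_z(\delta x)e^{iz\cdot\Pi/2}
\]
is a bounded self-adjoint hopping operator on the crystal. Its contribution to $b$ is $\sum_zk_ze^{-i\omega(X,z)}e^{iz\cdot\eta}\in C_b^\infty$, which is $O(\delta^2)$ at $\eta=0$. By \eqref{eq:sharp}, its contribution to $b^\sharp$ near $\eta=0$ is $\sum_zk_ze^{iz\cdot\eta}+O(\delta^\infty)$. So $H_\delta+sW$ satisfies Assumption \ref{as:a} and has the model $\bH_p$. By \eqref{eq:taylor}, $W=\eps^{p+1}\hat q+O(\eps^{p+2})$ on packets, where $\hat q\in\cA^{p+1}$ is symmetric with principal symbol $q$.

\emph{A lower bound.} Set $G=\bH_{p+1}+s'\eps^{p+1}\hat q$. Let $t\le\eps^{-p-1}$, and let $w$ satisfy \eqref{eq:reg} on $[0,t]$ with $N=p+2$ and $k$ large. On this interval, Duhamel's formula gives
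\[
\|\varphi^{s'}-w\|\le C\eps^{p+2}t,\qquad\|\varphi^s-w\|\le C\eps^{p+1}t.
\]
In particular $\|w\|=1+O(\eps)$. Moreover,
\[
\partial_t\aver{\varphi^s,w}=i(s-s')\eps^{p+1}\aver{\varphi^s,\hat qw}+O(\eps^{p+2}).
\]
We integrate and use $\|\varphi^s-\varphi^{s'}\|\ge|\aver{\varphi^s,\varphi^{s'}}-1|$. This gives
\begin{equation}\label{eq:lower}
\|\varphi^s(t)-\varphi^{s'}(t)\|\ge\eps^{p+1}t\Big(\frac{|s-s'|}t\int_0^t\aver{w,\hat qw}\,dt'-C\eps-C\eps^{p+1}t\Big).
\end{equation}
It remains to choose $q$ and $\phi$ so that the time average is bounded below. We treat $s'$ as a parameter, so all constructions are uniform in it.

\emph{Case (i).} The proof of Proposition \ref{prop:reg} provides $w$, a first-order operator $L$, and $J\in L^\nu+\eps\cA$ with $\nu$ odd and $[G,J]\in\eps^N\cA$. In case (b), these operators are defined on $\Omega$. We then take $X_0\in\Omega$ and $I'$ a neighborhood of $E(X_0)$, and we replace $L$ by $\theta L\theta$. This changes nothing within a fixed macroscopic distance of the support of $w$. Replacing $J$ by an odd power, we may assume $\nu\ge p+1$.

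Let $\ell\cdot\eta$ now denote the principal symbol of $L$, and take $q=(\ell\cdot\eta)^{p+1}$. Then $\hat q-L^{p+1}\in\cA^p$. By ellipticity, there are a bounded $\eta_0$ and a unit vector $e$ with $(\ell(X_0)\cdot\eta_0)e=e$. For a large fixed $\lambda$, set
\[
\phi=T_{x_0}\big[\lambda^{d/4}e^{i\lambda\eta_0\cdot y}f_0(\lambda^{1/2}y)e\big].
\]
In this paragraph and the next, $C$ is independent of $\lambda$. By \eqref{eq:local}, $\|(L^\nu-\lambda^\nu)\phi\|\le C\lambda^{\nu-1/2}$. The function $(J-\lambda^\nu)w$ has residual $O(\eps^N)$ for the symmetric operator $G$, so its norm changes by $O(\eps^Nt)=O(\eps)$. Consequently
\[
\|(L^\nu-\lambda^\nu)w\|\le C\lambda^{\nu-1/2}+C_\lambda\eps.
\]

Since $\nu$ is odd, $(x^j-\lambda^j)^2\le C\lambda^{2j-2\nu}(x^\nu-\lambda^\nu)^2$ for real $x$ and $1\le j\le\nu$. A nonnegative polynomial is a sum of squares, so this inequality holds for $L$ as a quadratic form on $\cH^\infty$. For small $\delta$ we get $\|(L^j-\lambda^j)w\|\le C\lambda^{j-1/2}$. Lemma \ref{lem:ell} then gives $\|w\|_p\le C\lambda^p$. Therefore
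\[
\aver{w,\hat qw}\ge\lambda^{p+1}-C\lambda^{p+1/2}\ge1
\]
once $\lambda$ is large and $\delta$ is small. Now \eqref{eq:lower} gives the claim.

If $p=1$ and $\eps=\sqrt\delta$, take instead $q=|\eta|^2I_n$, so that $\hat q=\sum_lP_l^2$. By \eqref{eq:unc}, $\aver{w,\hat qw}\ge|\aver{w,B_{jk}w}|$. Since $[G,B_{jk}]\in\delta\cA$, the right-hand side is at least $c_0-C\delta t$. This proves the last assertion of (i).

\emph{Case (ii).} Take $q=(u\cdot\eta)^{p+1}I_n$, and let $\phi=T_{x_0}(f_0e)$ be defined at scale $\sqrt\delta$, with $e$ a unit vector. For a given $t$ in the stated range, work at scale $\eps=\delta t$ and take $w$ from Lemma \ref{lem:short}. With $Y=u\cdot P$, we have $\hat q=Y^{p+1}$. By \eqref{eq:comm}, \eqref{eq:F} and $\delta\le\eps^2$,
\[
i[G,Y]\in t^{-1}\big(F(\delta x,u)+\eps\cA\big),\qquad[Y,c]\in\eps\cA^0\quad\text{for }c\in C_b^\infty.
\]
Choose a real $\zeta\in C_b^\infty$ that vanishes near $X_0$ and satisfies $F(\cdot,u)+\zeta^2\ge c_0/2$ everywhere. We have $\zeta\phi=0$ and $[G,\zeta]\in\delta\cA$, so $\|\zeta w\|\le C\eps$ on $[0,t]$. Hence $\|\zeta Y^lw\|^2=\aver{\zeta^2w,Y^{2l}w}+O(\eps)=O(\eps)$ for each $l$.

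For $0\le\tau\le1$, let $\mu_j(\tau)=\aver{w(\tau t),Y^jw(\tau t)}$. The preceding estimates give
\begin{equation}\label{eq:mom}
\mu_{2l+1}'=(2l+1)\aver{Y^lw,FY^lw}+O(\eps)\ge\frac{c_0}2\mu_{2l}-C\eps.
\end{equation}
Set $\varrho=\eps+\sqrt\delta/\eps$. We have $\mu_0=1+O(\eps)$. Since $\phi$ is at scale $\sqrt\delta$, we also have $|\mu_j(0)|\le C\varrho$ for $j\ge1$. It follows that
\[
\mu_j(\tau)\ge c_j\tau^j-C_j\varrho,\qquad j\ge1.
\]
Indeed, for $j=1$ this is the integral of \eqref{eq:mom}. For even $j$ it follows from Jensen's inequality for the self-adjoint operator $Y$. For the remaining odd $j$ we integrate \eqref{eq:mom} again.

The time average in \eqref{eq:lower} is $\int_0^1\mu_{p+1}d\tau$, which is thus bounded below when $\varrho$ is small. In the stated range, $\sqrt\delta/\eps\le c$, $\eps\le\delta^{1/(p+2)}$ and $\eps^{p+1}t\le c^{p+2}$. Taking $c$ and then $\delta$ small in \eqref{eq:lower} completes the proof.
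\end{proof}

\subsection{Proof of Proposition \ref{prop:bands}}\label{app:bands}
Let $A_0=\diag(EI_n,E_\perp)$, and write $\bH_p=A_0+\sum_{j=1}^p\eps^jY_j$ with symmetric $Y_j\in\cA^j$. On block off-diagonal principal symbols, $\ad A_0$ is invertible because $E_\perp-E$ is. By induction on the order, it is bijective on the block off-diagonal part of each $\cA^j$. Its inverse maps symmetric operators to antisymmetric ones.

For $j=1,\dots,p$ in turn, let $S_j\in\cA^j$ solve $[A_0,S_j]=Y_j^{\rm off}$, where $Y_j^{\rm off}$ is the off-diagonal part of the current $Y_j$. Conjugate by the formal series $e^{\eps^jS_j}$ and drop the powers of $\eps$ above $p$. This removes $Y_j^{\rm off}$ and preserves the form of the expansion, its symmetry, and the diagonal blocks of $Y_1$.

The upper left block $G_p$ of the result satisfies \eqref{eq:G}. Let $\iota f=(f,0)$, and let $U_p$ be the truncation of $e^{-\eps S_1}\cdots e^{-\eps^pS_p}\iota$. Then
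\[
U_p\in\iota+\sum_{j=1}^p\eps^j\cA^j,\qquad\bH_pU_p-U_pG_p\in\eps^{p+1}\cA.
\]
Set $Q=\one(1+\sum_jP_j^2\le\eps^{-1})$ and $\mathcal U=U_pQ$. By Lemma \ref{lem:ell}, $\mathcal U$ is uniformly bounded on $L^2$ and $\mathcal U-U_p$ is negligible.

Take $w$ from Proposition \ref{prop:reg} for $G_p$, with $N=p+1$ and $k$ large. By Lemma \ref{lem:exp}, $(D_t+H_\delta)\mathcal Uw=O(\eps^{p+1})$. For $t\le\eps^{-p-1}$, Duhamel's formula shows that $e^{-itH_\delta}\mathcal U\phi$ and $\mathcal Ue^{-itG_p}\phi$ are both within $C\eps^{p+1}t$ of $\mathcal Uw(t)$. For larger $t$, the boundedness of $\mathcal U$ suffices. \qed

\end{document}
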